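\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Measurable rigidity of noncommutative homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple noncommutative torus or quantum Heisenberg manifold generates the
hyperfinite ${\rm II}_1$ factor, whatever its parameter. We measure the
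regularity of isomorphisms between these factors as in the theory of quantum
metrics, but with the trace norm in place of the operator norm. For almost
every parameter, in every dimension, an isomorphism with regularity of any
order greater than $1$ determines the parameter. For tori it is moreover
affine up to an inner automorphism. The bound is sharp: the factors of any two
noncommutative $2$-tori of Roth type are isomorphic with regularity of every
order less than $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro:sec}

Quantum metrics on noncommutative homogeneous spaces come from group actions.
If a Lie group $G$ with normed Lie algebra $\fg$ acts on a unital
$C^*$-algebra by $\alpha$, one measures an element $a$ by
\begin{equation}\label{Lip:eq}
\sup_{0\neq X\in\fg}\frac{\|\alpha_{\exp X}(a)-a\|}{|X|}.
\end{equation}
Rieffel showed that ergodic actions of compact groups yield compact quantum
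metric spaces in this way \cite{Rieffel98}. The noncommutative tori are basic
examples. Li \cite{Li} proved the same for the deformations of Landstad and
Raeburn \cite{LR}, which include the quantum Heisenberg manifolds
\cite{Rieffel89}, and showed that the resulting space moves continuously with
the deformation parameter. We are concerned with the opposite direction. How
much of the homogeneous space can be read back from a seminorm of this type,
and how weak may the seminorm be?

Earlier rigidity theorems take place inside the $C^*$-algebra. $K$-theory
recovers the angle of an irrational rotation algebra up to sign
\cite{PV,Rieffel81}, and the parameter of a generic quantum Heisenberg manifold
up to $\GL(2,\Zb)$ \cite{Abadie,AE}. Under Diophantine conditions, the smooth
algebra of a noncommutative torus determines its commutation relations
\cite{CEGJ}, and in dimension two its automorphisms are affine up to inner ones
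\cite{Elliott}. None of this survives the passage to the weak closure, since
the simple algebras in these families all generate the same ${\rm II}_1$ factor
\cite{Connes}. We shall see that slightly more than one \emph{integrable}
derivative restores rigidity, while slightly less does not.

Let $G$ act continuously on a ${\rm II}_1$ factor $M$ with trace $\tau$, and
put $\|y\|_1=\tau(|y|)$. For $0<s\le1$, say that $y\in L^1(M)$ has
\emph{order $s$} if
\[
\|\alpha_{\exp X}(y)-y\|_1\le C|X|^s\qquad(X\in\fg).
\]
For $1<s<2$, say that $y$ has order $s$ if its orbit map into $L^1(M)$ is
continuously differentiable and all the derivatives $\alpha_X(y)$ have order
$s-1$. An element of $M$ is \emph{smooth} if its orbit map is $C^\infty$ for
the operator norm. A $*$-isomorphism between two factors with such actions has
\emph{order $s$} if both it and its inverse carry smooth elements to elements
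of order $s$. It is not required to preserve any $C^*$-subalgebra. Already on
the ordinary $2$-torus, a function with a singularity of the form $z/|z|$ has
every order less than $2$.

Write $|x|$ for the maximum norm of a real vector, and $\dz{x}$ for its
distance to the integer lattice. A real $d\times r$ matrix $\Omega$ is of
\emph{Roth type} if for every $\eps>0$ there is $c>0$ with
\[
\dz{\Omega m}\ge c\,|m|^{-r/d-\eps}\qquad(0\ne m\in\Zb^r).
\]
Almost every row vector and almost every skew-symmetric matrix is of Roth type.
For a skew-symmetric matrix $\Theta$, denote by $M_\Theta$ the von Neumann
algebra of the corresponding noncommutative torus, with its canonical torus
action. An isomorphism between two such algebras is \emph{affine} if it sends
each of the standard unitaries $u^m$ to a scalar multiple of a standard unitary.

\begin{theorem}\label{torus:thm}
Let $\Theta$ and $\Theta'$ be real skew-symmetric matrices of sizes $n\ge 2$
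and $n'$, with $\Theta$ of Roth type. Let $\varphi:M_\Theta\to M_{\Theta'}$ be
an isomorphism of order $s>1$.
\begin{enumerate}
\item One has $n=n'$, and $\Theta'$ lies in the orbit of $\Theta$ under the
fractional linear action of ${\rm O}(n,n|\Zb)$.
\item Suppose that $n=2$, or that the entries of $\Theta$ above the diagonal
are algebraically independent. Then $W^T\Theta'W-\Theta$ is integral for some
$W\in\GL(n,\Zb)$, and $\varphi$ is the composition of an affine isomorphism
and an inner automorphism.
\end{enumerate}
\end{theorem}

A quantum Heisenberg manifold of dimension $r+1$ has a parameter
$\omega\in\Rb^r$, which we recall in Example~\ref{Heis:ex}. For Rieffel's
$D^c_{\mu\nu}$ it is $(2\mu,2\nu)$.

\begin{theorem}\label{Heis:thm}
Let $M$ and $M'$ be the von Neumann algebras of quantum Heisenberg manifolds of
dimension $r+1$ with parameters $\omega$ and $\omega'$, where the row vector
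$\omega^T$ is of Roth type. Let $\varphi:M\to M'$ be an isomorphism of order
$s>1$. Then $\omega'\in\GL(r,\Zb)\,\omega+\Zb^r$. Furthermore, up to an inner
automorphism, $\varphi$ carries the Cartan subalgebra $L^\infty(\Tb^r)$ of $M$
onto that of $M'$.
\end{theorem}

Our last result shows that the exponent $1$ cannot be lowered. For $n=2$ we
write $M_\theta$, where $\theta$ is the entry of $\Theta$ above the diagonal.
Then $\Theta$ is of Roth type exactly when the number $\theta$ is.

\begin{theorem}\label{flex:thm}
For any two real numbers $\theta,\theta'$ of Roth type, there is an isomorphism
$M_\theta\to M_{\theta'}$ which has order $s$ for every $s<1$.
\end{theorem}

For example, the factors with angles $\sqrt2$ and $\sqrt[3]{2}$ are isomorphic
with every order below $1$ and with no order above $1$.

These theorems may be compared with quantitative orbit equivalence. Belinskaya
proved that an orbit equivalence of ergodic transformations with integrable
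cocycle forces flip conjugacy \cite{Belinskaya}. Her theorem fails for $\Zb^n$,
$n\ge2$ \cite{FF}, and it fails for $\Zb$ below $L^1$ \cite{CJLT}. Our
isomorphisms, however, are not assumed to come from orbit equivalences. The
constructions closest to Theorem~\ref{flex:thm} are those of Kerr and Li
\cite{KL}, Naryshkin and Petrakos \cite{NP}, and Correia and Petrakos
\cite{CP}. The last two papers give orbit equivalences with nearly integrable
cocycles between odometers, and between odometers and irrational rotations. We
also pass through a dyadic model, but we have to control regularity across the
orbits as well as along them.

The rigidity proof uses neither $K$-theory nor cyclic cohomology. An ergodic
theorem for cocycles gives $\varphi$ a constant differential, an idea familiar
from Austin's work on integrable measure equivalence \cite{Austin}. It follows
that $\varphi$ takes each almost central standard unitary close to a single
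standard unitary. We then sum the errors over all scales, using lattices as in
Dani's correspondence \cite{Dani}. The final step, from one large Fourier
coefficient to unitary conjugacy, is an elementary instance of a principle of
Ioana, Popa and Vaes \cite{IPV}.

Some cases remain open. We do not treat the endpoint $s=1$.
Theorem~\ref{flex:thm} passes to tensor products, so Theorem~\ref{torus:thm}(1)
is sharp in every even dimension. But we have no analogue of
Theorem~\ref{flex:thm} for generic $\Theta$ with $n\ge3$, or for quantum
Heisenberg manifolds. Theorem~\ref{Heis:thm} makes no assertion about the Euler
class $c$.

Section~\ref{nh:sec} sets up a common framework for the two families. The
differential is constructed in Section~\ref{der:sec} and applied to the inner
translations in Section~\ref{inner:sec}. Theorems~\ref{torus:thm} and
\ref{Heis:thm} are deduced in Section~\ref{rigid:sec}.
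Sections~\ref{dyadic:sec} and \ref{flex:sec} can be read independently and
contain the proof of Theorem~\ref{flex:thm}.

\section{Noncommutative homogeneous spaces}\label{nh:sec}

In this section we describe the two families and prove a localization lemma for
Fourier coefficients. We write $e(x)=e^{2\pi ix}$ and $\Tb^d=\Rb^d/\Zb^d$. The
symbol $\Tb$ also stands for the scalars of modulus one. The letters $C$ and
$c$ denote positive constants that may change from line to line.

\begin{example}\label{torus:ex}
The algebra $M_\Theta$ is generated by unitaries $u^m$, $m\in\Zb^n$, with
\[
u^mu^k=e(\tfrac12k\cdot\Theta m)u^{m+k},\qquad \tau(u^m)=\delta_{m,0}.
\]
The group $G=K=\Tb^n$ acts by $\alpha_t(u^m)=e(m\cdot t)u^m$. Put $r=d=n$,
$\Omega=\Theta$ and $\cS=\{u^{e_1},\dots,u^{e_n}\}$.
\end{example}

\begin{example}\label{Heis:ex}
Let $r\ge2$ be even. We use the following standard facts about a quantum
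Heisenberg manifold of dimension $r+1$ \cite{Rieffel89,LR,AE,Li}. It carries an
action of a Heisenberg group $G$ whose center we may take to be a circle $K$
acting faithfully. The fixed-point algebra of $K$ is $B_0=C(\Tb^r)$, on which
$G$ acts transitively by translations. The spectral subspaces $B_l$,
$l\in\Zb$, consist of the sections of the powers of a line bundle, and
\[
bf=f(\cdot-l\omega)\,b\qquad(b\in B_l,\ f\in B_0).
\]
This relation defines the parameter $\omega$. There are finitely many smooth
$b_i\in B_1$ with $\sum_ib_ib_i^*=1$, and together with $B_0$ they generate the
algebra. Haar measure on $\Tb^r$ gives an invariant trace, and $M$ is the weak
closure in its GNS representation. Put $u^m(x)=e(m\cdot x)$, $d=1$ and
$\Omega=\omega^T$, and let $\cS$ consist of the $u^{e_j}$ and the $b_i$.
\end{example}

In both examples $K=\Tb^d$, the set $\cS$ consists of smooth eigenvectors of
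$K$ and generates $M$, and
\begin{equation}\label{inner:eq}
\Ad(u^m)=\alpha_{\Omega m}\qquad(m\in\Zb^r).
\end{equation}
The $u^m$ form an orthonormal basis for a von Neumann subalgebra $N$, and we
write $\hat x(m)=\tau(x(u^m)^*)$. Choose $X_1,\dots,X_r\in\fg$ with
$\alpha_{\exp tX_j}(u^m)=e(tm_j)u^m$. For $\xi\in\fg^*$ put
$\bar\xi=(\xi(X_j))_j\in\Rb^r$. Denote by $L(y)$ the seminorm \eqref{Lip:eq}
computed with $\|\cdot\|_1$, and put $\kappa=r/d\ge1$.

If $\Omega$ is of Roth type, then $M$ is a ${\rm II}_1$ factor. In
Example~\ref{torus:ex} one has $N=M$, while in Example~\ref{Heis:ex} the
algebra $N$ is a Cartan subalgebra. Moreover, for $0\neq l\in\Zb^d$,
\begin{equation}\label{transpose:eq}
\dz{\Omega^Tl}\ge c|l|^{-2},\quad\text{and in Example~\ref{Heis:ex} even}\quad
\dz{l\omega}\ge c|l|^{-1}.
\end{equation}
This follows from skew-symmetry in the first example, and from Khintchine's
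transference theorem \cite[Chapter V]{Cassels} in the second.

It is classical that almost every row vector is of Roth type. For
skew-symmetric matrices, let $m$ be primitive and $j\ge1$, and let $\Theta$ be
uniformly distributed modulo integral matrices. Then $j\Theta m$ is uniformly
distributed on the subtorus $\{x\in\Tb^n\mid m\cdot x=0\}$, whose volume is
comparable to $|m|$. Hence $\dz{j\Theta m}<|jm|^{-1-\eps}$ has probability
$O(|jm|^{-(n-1)(1+\eps)}|m|^{-1})$. This is summable over $(j,m)$, and the
Borel--Cantelli lemma applies.

We shall use the following truncation inequality. Let $V_t$ be a unitary
representation of $\Rb$ or $\Zb$, and let $\mu$ be the spectral measure of a
vector $\zeta$, on $\Rb$ or $\Rb/\Zb$. Then
\begin{equation}\label{trunc:eq}
\mu\{\lambda\mid{\rm dist}(\lambda,0)\ge1/T\}\le
\sup_{0\le t<T}\|V_t\zeta-\zeta\|^2 .
\end{equation}
Indeed, for such $\lambda$ the mean of $|e(t\lambda)-1|^2$ over $0\le t<T$ is
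at least $1$.

\begin{lemma}\label{local:lemma}
Let $x\in M$ be unitary, $\xi\in\fg^*$ and $A,F,\eta>0$. Suppose that
\[
\|\alpha_{\exp X}(x)-e(\xi(X))x\|_1\le F|X|\quad(X\in\fg),\qquad
\|[x,b]\|_1\le\eta\quad(b\in\cS).
\]
\begin{enumerate}
\item The sum of $|\hat x(m)|^2$ over all $m$ with $|m-\bar\xi|>AF$ or
$\dz{\Omega m}>A\eta$ is at most $C/A$.
\item In Example~\ref{Heis:ex}, let $x_l$ be the spectral components of $x$ for
$K$, and suppose that $\xi=0$. The sum of $\|x_l\|_2^2$ over all $l$ with
$|l|>AF$ or $\dz{l\omega}>A\eta$ is at most $C/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\|y\|_2^2\le\|y\|\,\|y\|_1$ throughout. The condition on $|m-\bar\xi|$
is handled by \eqref{trunc:eq}, with $V_t=e(-t\xi(X_j))\alpha_{\exp tX_j}$ and
$T=1/(AF)$.

For $j\le d$, let $\gamma_j$ be the automorphism of $N$ that multiplies $u^m$
by $e((\Omega m)_j)$. Let $x_0$ be the conditional expectation of $x$ onto $N$.
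We claim that $\|\gamma_j(x_0)-x_0\|_1\le C\eta$. In Example~\ref{torus:ex}
this holds because $\gamma_j=\Ad(u^{-e_j})$. In Example~\ref{Heis:ex},
$[x_0,b_i]$ is a spectral component of $[x,b_i]$, and
$x_0-\gamma_1^{-1}(x_0)=\sum_i[x_0,b_i]b_i^*$. Thus
$\|\gamma_j^t(x_0)-x_0\|_2^2\le Ct\eta$ for integers $t\ge0$. Now
\eqref{trunc:eq} with $T=1/(A\eta)$ completes the proof of (1).

For (2), argue in the same way with the flow of $K$ and with the automorphisms
$\Ad(u^{e_j})=\alpha_{\omega_j}$.
\end{proof}

From here to the end of Section~\ref{rigid:sec}, $\varphi:M\to M'$ is as in
Theorem~\ref{torus:thm} or Theorem~\ref{Heis:thm}. Primes mark the objects
attached to $M'$. Note that $\kappa'=\kappa$ and that $\varphi$ preserves the
trace. It also has order $1$. By the Leibniz inequality and \eqref{inner:eq},
the unitaries $U_m=\varphi(u^m)$ therefore satisfy
\begin{equation}\label{first:eq}
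L(U_m)\le C|m|,\qquad
\|[U_m,b]\|_1=\|(\alpha_{\Omega m}-{\rm id})\varphi^{-1}(b)\|_1
\le C\dz{\Omega m}
\end{equation}
for $b\in\cS'$. The same bounds hold for $\varphi^{-1}$.

\begin{lemma}\label{Roth:lemma}
The matrix $\Omega'$ is of Roth type.
\end{lemma}

\begin{proof}
Let $k\neq0$. Since $M'$ is a factor, $\dz{\Omega'k}>0$. Apply
Lemma~\ref{local:lemma} to $\varphi^{-1}(u'^k)$ with $\xi=0$ and a large fixed
$A$. This unitary has trace zero, so one of two things happens. Either there is
$m\ne0$ with $|m|\le C|k|$ and $\dz{\Omega m}\le C\dz{\Omega'k}$. Or we are in
Example~\ref{Heis:ex}, and there is $l\ne0$ with $|l|\le C|k|$ and
$\dz{l\omega}\le C\dz{\Omega'k}$. In both cases
$\dz{\Omega'k}\ge c|k|^{-\kappa-\eps}$, by the Roth condition or by
\eqref{transpose:eq}.
\end{proof}

Thus everything we prove about $\varphi$ also applies to $\varphi^{-1}$.

\section{Derivations}\label{der:sec}

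In this section we show that the spectrum of $U_m$ is concentrated in a region
much smaller than \eqref{first:eq} suggests. This is the only place where the
hypothesis $s>1$ is used.

\begin{proposition}\label{diff:prop}
There are an additive map $m\mapsto\xi_m$ from $\Zb^r$ to $(\fg')^*$ and a
number $0<\eps\le1/10$ such that
\[
\|\alpha'_{\exp X}(U_m)-e(\xi_m(X))U_m\|_1\le C|m|^{1-10\eps}|X|
\qquad(m\in\Zb^r,\ X\in\fg').
\]
\end{proposition}

Put $\beta_m=\Ad(U_m)=\varphi\alpha_{\Omega m}\varphi^{-1}$. Consider the
contractions of $L^1(M')$ given by
\[
\Pi_Q=Q^{-r}\sum_{k\in\{0,\dots,Q-1\}^r}\beta_k,\qquad
\Pi=\int_K\varphi\alpha_t\varphi^{-1}\,dt .
\]
They commute with every $\beta_m$, and $\Pi\beta_m=\Pi$. Fix $X\in\fg'$ and
write $\partial=\alpha'_X$. The bounded elements that are differentiable in
$L^1$ form a $*$-algebra on which $\partial$ obeys the Leibniz rule. Hence
$z(m)=\partial(U_m)U_m^*$ is skew-adjoint and
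\begin{equation}\label{cocycle:eq}
z(m+k)=z(m)+\beta_mz(k).
\end{equation}

\begin{lemma}\label{ergodic:lemma}
There is $c>0$ such that $\|(\Pi_Q-\Pi)z(e_j)\|_1\le CQ^{-c}$ for all $j$ and
$Q$.
\end{lemma}

\begin{proof}
First let $a\in M'$ be smooth, and put $y=\varphi^{-1}(a)$. The Fej\'er mean of
$y$ of degree $p$, taken over $K$, is within $Cp^{-1/2}L(y)$ of $y$ in $L^1$.
Each spectral component $y_l$ has $\|y_l\|_1\le\|a\|$. For $0<|l|\le p$, the
operator $\varphi^{-1}\Pi_Q\varphi$ multiplies $y_l$ by a scalar of modulus at
most $1/(2Q\dz{\Omega^Tl})$. By \eqref{transpose:eq} this is at most $Cp^2/Q$.
Thus
\[
\|(\Pi_Q-\Pi)a\|_1\le Cp^{-1/2}L(y)+Cp^{d+2}Q^{-1}\|a\|.
\]
The seminorm $a\mapsto L(\varphi^{-1}(a))$ is finite and lower semi-continuous
on the Fr\'echet space of smooth elements. By uniform boundedness it is
dominated by some $C^k$-norm. Taking for $p$ a small power of $Q$, we obtain
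$c_1>0$ with
\begin{equation}\label{rate:eq}
\|(\Pi_Q-\Pi)a\|_1\le CQ^{-c_1}\|a\|_{C^k}.
\end{equation}

Now let $U=U_{e_j}$ and $0<h<1$. Put $U^{(h)}=\int\chi_h(g)\alpha'_g(U)\,dg$,
where $\chi_h$ is a standard mollifier on $G'$ of width $h$. The $C^i$-norm of
$U^{(h)}$ is $O(h^{-i})$, and $\|U^{(h)}-U\|_1\le Ch$. Since
$\partial\alpha'_g=\alpha'_g\alpha'_{\Ad_{g^{-1}}X}$ and $U$ has order $s$, we
also have $\|\partial U^{(h)}-\partial U\|_1\le Ch^{s-1}$. So the smooth
element $a=\partial(U^{(h)})(U^{(h^2)})^*$ satisfies
\[
\|a-z(e_j)\|_1\le Ch^{s-1},\qquad\|a\|_{C^k}\le Ch^{-2k-1}.
\]
Apply \eqref{rate:eq}, taking for $h$ a small negative power of $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diff:prop}]
By \eqref{cocycle:eq}, $z(m)$ is a sum of at most $r|m|$ terms of the form
$\pm\beta_kz(e_j)$. Hence $\|z(m)\|_1\le C|m|$ and
$\|(\Pi_Q-\Pi)z(m)\|_1\le C|m|Q^{-c}$. The same identity gives
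$\beta_kz(m)-z(m)=\beta_mz(k)-z(k)$, so that $\|\Pi_Qz(m)-z(m)\|_1\le CQ$. With
$Q=\lceil|m|^{1/2}\rceil$ we get, for some $0<\eps\le 1/10$,
\begin{equation}\label{mean:eq}
\|z(m)-\Pi z(m)\|_1\le C|m|^{1-10\eps}.
\end{equation}
The map $m\mapsto\Pi z(m)$ is additive. In particular $z(lm)/l\to\Pi z(m)$ in
$L^1$ as $l\to\infty$.

For $b\in\varphi(\cS)$ we have $U_mbU_m^*=\lambda b$ with $|\lambda|=1$.
Differentiating gives $\lambda[z(m),b]=\lambda\partial b-\beta_m(\partial b)$.
So $\|[z(m),b]\|_1$ is bounded in $m$, and therefore $\Pi z(m)$ commutes with
$b$. Being skew-adjoint, it commutes with $b^*$ as well, and hence with all of
$M'$. As $M'$ is a factor, $\Pi z(m)=2\pi i\xi_m(X)$ for a real number
$\xi_m(X)$, which is linear in $X$. Applying \eqref{mean:eq} to a basis of
$\fg'$, we get
\[
\|\alpha'_X(U_m)-2\pi i\xi_m(X)U_m\|_1\le C|m|^{1-10\eps}|X|.
\]
Integration along $\exp tX$ finishes the proof.
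\end{proof}

\section{Inner translations}\label{inner:sec}

In this section we show that $\varphi$ matches, by a linear map, the
translations \eqref{inner:eq} of $M$ with those of $M'$. Consider the lattice
of covolume one
\[
\Lambda=\{(m,t)\in\Zb^r\times\Rb^d\mid t-\Omega m\in\Zb^d\}.
\]
For $R\ge1$, the norm $|(m,t)|_R=\max(|m|/R,R^\kappa|t|)$ has a unit ball of
volume $2^{r+d}$. For $v=(m,t)\in\Lambda$ and $v'=(m',t')\in\Lambda'$, set
\[
\Delta(v,v')=\min_{\lambda\in\Tb}\|U_m-\lambda u'^{m'}\|_2 .
\]
Then $\Delta(v+w,v'+w')\le\Delta(v,v')+\Delta(w,w')$. We keep the number $\eps$
of Proposition~\ref{diff:prop}.

\begin{lemma}\label{scale:lemma}
If $R$ is large, then for each $v\in\Lambda$ with $|v|_R\le R^\eps$ there is
$v'\in\Lambda'$ with $\Delta(v,v')\le CR^{-\eps/2}$ and $|t'|\le CR^{-1/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{local:lemma}(1) to $U_m$, with
\[
\xi=\xi_m,\qquad F=CR^{1-9\eps},\qquad\eta=CR^{-\kappa+\eps},\qquad A=R^\eps .
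\]
The hypotheses hold by Proposition~\ref{diff:prop} and \eqref{first:eq}. Up to
an error $CR^{-\eps}$, the mass $\sum_k|\hat U_m(k)|^2$ is carried by the $k$
with
\begin{equation}\label{box:eq}
|k-\bar\xi_m|\le CR^{1-8\eps},\qquad\dz{\Omega'k}\le CR^{-\kappa+2\eps}.
\end{equation}
In Example~\ref{torus:ex} the total mass is $1$. In Example~\ref{Heis:ex} it is
at least $1-CR^{-\eps}$. To see this, use Lemma~\ref{local:lemma}(2) with
$F=CR^{1+\eps}$. By \eqref{transpose:eq}, no $l\neq0$ satisfies both
$|l|\le CR^{1+2\eps}$ and $\dz{l\omega'}\le CR^{-2+2\eps}$.

If $k_1\neq k_2$ both satisfied \eqref{box:eq}, then Lemma~\ref{Roth:lemma}
would give
\[
CR^{-\kappa+2\eps}\ge\dz{\Omega'(k_1-k_2)}
\ge cR^{-(1-8\eps)(\kappa+\eps)}\ge cR^{-\kappa+7\eps},
\]
which is false for large $R$. So \eqref{box:eq} has exactly one solution $m'$,
and $|\hat U_m(m')|^2\ge1-CR^{-\eps}$. Take for $t'$ the shortest vector in
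$\Omega'm'+\Zb^{d'}$.
\end{proof}

The next lemma removes the restriction on the size of $m$.

\begin{lemma}\label{chain:lemma}
For every $\sigma>0$ there is $\delta>0$ with the following property. For each
$v=(m,t)\in\Lambda$ with $|t|<\delta$, there is $v'\in\Lambda'$ with
$\Delta(v,v')<\sigma$ and $|t'|<\sigma$.
\end{lemma}

\begin{proof}
By the Roth condition, the shortest nonzero vector of $\Lambda$ for $|\cdot|_R$
has length at least $R^{-o(1)}$. By Minkowski's second theorem, all the
successive minima are then at most $R^{o(1)}$. So for large $R$, every point of
$\Rb^{r+d}$ is within $R^{\eps/2}$ of $\Lambda$ in this norm.

Put $R_j=2^j$, let $j_0$ be large, and suppose that $|t|\le R_{j_0}^{-\kappa}$.
For $j\ge j_0$ choose $w_j\in\Lambda$ with $|w_j-(0,t)|_{R_j}\le R_j^{\eps/2}$.
We may take $w_{j_0}=0$, and $w_j=v$ for all large $j$. Since
$|\cdot|_R\le2|\cdot|_{2R}$, the differences $v_j=w_{j+1}-w_j$ satisfy
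$|v_j|_{R_j}\le R_j^\eps$. Their sum is $v$ and has finitely many nonzero
terms. Choose $v_j'$ by Lemma~\ref{scale:lemma}, with $v_j'=0$ when $v_j=0$,
and put $v'=\sum_jv_j'$. Then $\Delta(v,v')\le CR_{j_0}^{-\eps/2}$ and
$|t'|\le CR_{j_0}^{-1/2}$.
\end{proof}

\begin{proposition}\label{linear:prop}
One has $r=r'$ and $d=d'$. There are real matrices $W,W_1,P$ and a number
$\delta>0$ such that
\[
g(m,t)=(Wm+W_1t,\,Pt)
\]
maps $\Lambda$ bijectively onto $\Lambda'$, and $\Delta(v,gv)<1/10$ whenever
$v=(m,t)\in\Lambda$ and $|t|<\delta$.
\end{proposition}

\begin{proof}
By the Roth condition and \eqref{transpose:eq}, the projection
$(m,t)\mapsto t$ identifies $\Lambda$ with the dense subgroup
$D=\Omega\Zb^r+\Zb^d$ of $\Rb^d$.

For a given $v$, at most one $v'$ has $\Delta(v,v')<1/5$ and $|t'|<1/5$.
Indeed, distinct standard unitaries are orthogonal, so $m'$ is unique, and $m'$
determines $t'$ modulo $\Zb^{d'}$. Thus Lemma~\ref{chain:lemma} with
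$\sigma=1/10$ defines a map $t\mapsto t'$ on a neighborhood of $0$ in $D$. This
map is additive near $0$, by uniqueness and the subadditivity of $\Delta$. It
is continuous at $0$, by Lemma~\ref{chain:lemma} for smaller $\sigma$. Hence it
is uniformly continuous near $0$ and extends to a continuous local homomorphism
on $\Rb^d$. That is, $t'=Pt$ near $0$ for some linear map $P$.

A dense subgroup of $\Rb^d$ is generated by any of its neighborhoods of $0$.
Therefore $PD\subseteq D'$. By uniqueness, the same construction for
$\varphi^{-1}$ produces the inverse of $P$. So $d=d'$, and $P$ induces an
isomorphism $g:\Lambda\to\Lambda'$. In particular $r=r'$. The linear extension
of $g$ has the stated form.
\end{proof}

Set $\cB=\{m\in\Zb^r\mid\dz{\Omega m}<\delta\}$. Since $K$ is compact, finitely
many translates of $\cB$ cover $\Zb^r$. So a linear map which is $o(|m|)$ on
$\cB$ vanishes.

We need the following theorem of Popa; see \cite[Section 2]{Popa1} and
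\cite[Theorem A.1]{Popa2}. Let $N_1$ and $N_2$ be Cartan subalgebras of a
separable ${\rm II}_1$ factor, and let $\mathcal U$ be a group of unitaries
generating $N_1$. Suppose that there is a finite subset $\mathcal F$ of the
factor with
\[
\inf_{U\in\mathcal U}\ \sum_{a,b\in\mathcal F}\|E_{N_2}(aUb)\|_2^2>0 .
\]
Then $N_1$ and $N_2$ are unitarily conjugate.

\begin{proposition}\label{det:prop}
There is a unitary $w\in M'$ with $w\varphi(N)w^*=N'$. Moreover,
$|\det W|=|\det P|=1$.
\end{proposition}

\begin{proof}
For $m\in\cB$, Proposition~\ref{linear:prop} gives $m'=Wm+O(1)$ with
$|\hat U_m(m')|\ge1/2$. In Example~\ref{torus:ex} take $w=1$. In
Example~\ref{Heis:ex} we have $\|E_{N'}(U_m)\|_2\ge1/2$ on $\cB$. Popa's
theorem then provides $w$, with $\mathcal F$ consisting of $1$ and finitely
many of the $U_k$.

By Proposition~\ref{diff:prop} and Lemma~\ref{local:lemma}(1) with a large
fixed $A$, we have $|m'-\bar\xi_m|\le C|m|^{1-10\eps}$ for $m\in\cB$. Hence
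$\bar\xi_m=Wm$ for all $m\in\Zb^r$.

The unitaries $x_m=wU_mw^*$ are orthonormal and lie in $N'$. Fix $\sigma>0$.
The action on $L^2(M')$ is continuous. So Proposition~\ref{diff:prop} shows
that, as $R\to\infty$,
\[
\|\alpha'_{\exp tX'_j}(x_m)-e(t(Wm)_j)x_m\|_2\to0
\]
uniformly for $|m|\le R$ and $0\le t\le1/(\sigma R)$. By \eqref{trunc:eq}, each
of these $x_m$ has Fourier mass $1-o(1)$ within distance $\sigma R$ of $Wm$. On
the other hand, $\sum_m|\hat x_m(k)|^2\le1$ for every $k$. Therefore the set
\[
R\big(W[-1,1]^r+[-\sigma,\sigma]^r\big)
\]
contains at least $(1-o(1))(2R)^r$ integer points. Letting $R\to\infty$ and
then $\sigma\to0$, we get $|\det W|\ge1$. The same argument for $\varphi^{-1}$
gives $|\det W^{-1}|\ge1$. Finally, $|\det W\det P|=1$ because $\Lambda$ and
$\Lambda'$ have the same covolume.
\end{proof}

\section{Proofs of Theorems~\ref{torus:thm} and \ref{Heis:thm}}\label{rigid:sec}

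\begin{proof}[Proof of Theorem~\ref{Heis:thm}]
Here $d=1$, so $P=\pm1$ by Proposition~\ref{det:prop}. Thus $D=D'$. The
coordinates of $\omega$ and those of $\omega'$ are then two bases of the free
abelian group $D/\Zb$. This proves the first assertion. The second is part of
Proposition~\ref{det:prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus:thm}]
We have $n=n'$ by Proposition~\ref{linear:prop}. Let $(m,t)$ and $(k,t_1)$ be
in $\Lambda$ with $|t|,|t_1|<\delta$, and let $(m',Pt)$ and $(k',Pt_1)$ be
their images under $g$. The group commutator of $U_m$ and $U_k$ is
$e(k\cdot t)$, and that of $u'^{m'}$ and $u'^{k'}$ is $e(k'\cdot Pt)$. These
scalars differ by less than $4/10$. Hence
\[
\dz{(P^Tk'-k)\cdot t}\le1/10 .
\]
By density this holds for all $t$ in the cube $|t|<\delta$. By connectedness,
$|(P^Tk'-k)\cdot t|\le1/10$ on that cube. As $k'=Wk+O(1)$, the linear map
$P^TW-1$ is bounded on $\cB$. So $P^TW=1$.

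Put $Z=W^{-1}W_1$. If $t=\Theta m+l$ with $l\in\Zb^n$, then $m\cdot t=m\cdot l$
is an integer. The same is true in $\Lambda'$, and
\[
m'\cdot t'=m\cdot t+t\cdot Zt .
\]
Thus $t\cdot Zt$ is an integer for a dense set of $t$, and so it vanishes
identically. Hence $Z$ is skew-symmetric, and in the coordinates $(m,l)$ the
map $g$ is an integral automorphism of the quadratic form $m\cdot l$. It
carries the subspace $t=0$, which is the graph of $-\Theta$, onto the graph of
$-\Theta'$. This proves (1).

For (2), note that $m'=W_0m+W_1l$, where $W_0=W+W_1\Theta$. So $W_0$ and $W_1$
are integral. We claim that $Z=0$.

Suppose first that the entries of $\Theta$ are algebraically independent. The
function $Y\mapsto\det(W_0-W_1Y)$ on skew-symmetric matrices is a polynomial
with integer coefficients. It takes the value $\pm1$ at $\Theta$, so it is
constant. Substituting $Y=\Theta+hZ^T$ gives $\det(1-hZZ^T)=1$ for all real
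$h$. Hence $Z=0$.

Suppose next that $n=2$. Write $\Theta=\theta J$ and $Z=\lambda J$, where $J$
is the standard symplectic matrix. Then $W_0=(1-\lambda\theta)W$ and
$W_1=\lambda WJ$. If $\lambda\neq0$, then $W$ is a real multiple of an integral
matrix $W_2$ with coprime entries, and $m'\in W_2\Zb^2$ for all $(m,l)$. Since
$g$ is onto, $\det W_2=\pm1$, and hence $W=\pm W_2$. But then $\lambda$ and
$1-\lambda\theta$ are integers, contrary to the irrationality of $\theta$.

In both cases $W_1=0$ and $W\in\GL(n,\Zb)$. Since $(Wm,(W^T)^{-1}\Theta m)$
lies in $\Lambda'$ for all $m$, the matrix $W^T\Theta'W-\Theta$ is integral. So
there is an affine isomorphism $\psi:M_\Theta\to M_{\Theta'}$ with
$\psi(u^m)\in\Tb u'^{Wm}$. The formula
\[
\pi(m)\zeta=U_m\,\zeta\,\psi(u^m)^*
\]
defines a unitary representation of $\Zb^n$ on $L^2(M_{\Theta'})$. We have
$|\tau(\pi(m)1)|\ge1/2$ on $\cB$, which has positive lower density. By Wiener's
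lemma, $\pi$ has an eigenvector $\zeta\neq0$. Say
$U_m\zeta=e(m\cdot t)\zeta\psi(u^m)$ for all $m$. Then $\zeta^*\zeta$ commutes
with the factor $M_{\Theta'}$, so $\zeta$ is a multiple of a unitary $w$. We
conclude that $\varphi=\Ad(w)\circ\psi\circ\alpha_t$.
\end{proof}

\section{Dyadic matrix units}\label{dyadic:sec}

In this section we prepare the proof of Theorem~\ref{flex:thm}. Fix $\theta$ of
Roth type. After an affine isomorphism we may assume that $0<\theta<1/2$.
Identify $M_\theta$ with $L^\infty(\Tb)\rtimes\Zb$, generated by $u(x)=e(x)$
and a unitary $v$ implementing the rotation $T$ by $\theta$. Null sets will be
ignored. A \emph{partial translation} is a measurable bijection between subsets
of $\Tb$ which keeps each point in its $T$-orbit. We regard it as a partial
isometry in $M_\theta$. Its trace norm is the measure of its domain.

Let $p_n/q_n$ be the convergents of $\theta$, starting from $p_{-1}=q_0=1$ and
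$q_{-1}=p_0=0$. Let $J_n$ be the arc between $0$ and $q_n\theta-p_n$. Given
$l\ge0$, choose $n$ with $q_n\le2^l<q_{n+1}$. The two towers
\[
\{T^iJ_{n-1}\mid0\le i<q_n\},\qquad\{T^iJ_n\mid0\le i<q_{n-1}\}
\]
partition $\Tb$. Call their floors the \emph{atoms} of level $l$. An
\emph{arrow} of level $l$ is a map $T^{j-i}$ from the $i$-th floor of one of
these towers onto its $j$-th floor. We use three standard facts; see
\cite{Herman}.
\begin{enumerate}
\item[(T1)] Each arrow of level $l$ is a disjoint union of arrows of level
$l+1$.
\item[(T2)] The atoms of level $l$ have length between $2^{-l}/h_l$ and
$2^{-l}h_l$, where $h_l\ge2$ is nondecreasing and $h_l=2^{o(l)}$. This follows
from the Roth condition $q_{n+1}=q_n^{1+o(1)}$.
\item[(T3)] If one of the towers has height $q$, then any interval $J$ contains
between $q|J|-4$ and $q|J|+4$ of its floors. This is the Denjoy--Koksma
inequality.
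\end{enumerate}
By (T2), an atom of level $l$ contains at most $2h_{l+1}^2$ atoms of level
$l+1$. We write $H_l$ for any quantity of the form $C((l+1)h_l)^C$, where $C$
is an absolute constant.

An atom of level $j$ is \emph{defective} for a partial translation $x$ if, on
this atom, $x$ is neither undefined nor an arrow of level $j$. Let $d_j(x)$ be
the total length of the atoms of level $j$ that are defective for $x$, plus the
same quantity for $x^{-1}$. Then
\[
d_j(xy)\le d_j(x)+d_j(y).
\]
An arrow of level $l$ has $d_j=0$ for $j\ge l$. If $x$ is $T$, or an arrow of
any level, then
\begin{equation}\label{defect:eq}
d_j(x)\le4h_j2^{-j}\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{equi:lemma}
Let $Y,Y'\subseteq\Tb$ have the same measure, and suppose that each is a union
of at most $p$ intervals. For every $k$ there is a partial translation $w$ from
$Y'$ onto $Y$ with $d_j(w)\le20p\,h_j2^{-j}$ for all $j\ge k$.
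\end{lemma}

\begin{proof}
For $j=k,k+1,\dots$ in turn, match unused atoms of level $j$ contained in $Y'$
with unused atoms of the same tower contained in $Y$, for as long as possible.
By (T3), the numbers of floors of a given tower in $Y$ and in $Y'$ differ by at
most $8p$. By (T1), the earlier steps have used equally many of these floors on
the two sides. So at most $16p$ atoms of level $j$ in $Y$ or $Y'$ remain
unmatched. At most $4p$ further atoms are cut by an endpoint. The resulting
arrows therefore exhaust both sets, and the bound on $d_j(w)$ follows.
\end{proof}

\begin{lemma}\label{step:lemma}
Let $0\le k<k'$, $E=[0,2^{-k})$ and $E'=[0,2^{-k'})$. There are a partition of
$E$ into $2^{k'-k}$ sets $C_a$, and partial translations $w_a$ from $E'$ onto
$C_a$, with the following properties.
\begin{enumerate}
\item $d_j(w_a)\le H_j2^{-j}$ for all $j\ge k'$.
\item Each atom of level $k'$ meets at most $H_{k'}$ of the sets $C_a$.
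\item Let $y$ be an arrow of level $j\in[k,k']$ whose domain and range lie in
$E$. For all but $H_{k'}$ indices $a$, either $C_a$ misses the domain of $y$,
or $yw_a=w_b$ for some $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=2^{-k'}$ and $h=h_{k'}$. Starting from $Y=E$, we remove sets of
measure $\delta$ from $Y$ in steps $j=k',k'-1,\dots,k$. Before step $j$, the
set $Y$ will be invariant under all arrows of level $j$ between atoms contained
in $E$.

At step $j$, treat each tower of level $j$ that has a floor in $E$ as follows.
Choose one such floor $I$. If $|Y\cap I|<2\delta$, do nothing. Otherwise,
reserve a subset of $Y\cap I$ whose measure lies in $[\delta,2\delta)$ and is
congruent to $|Y\cap I|$ modulo $\delta$. Form it from the longest intervals of
$Y\cap I$, splitting at most one of them. Cut the rest of $Y\cap I$, from left
to right, into sets of measure $\delta$, which we call \emph{seeds}. Copy each
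seed by arrows to all the floors of this tower that lie in $E$, and remove all
the copies, including the seed, from $Y$. By (T1), $Y$ now has the invariance
needed at the next step. After step $k$, cut what remains of $Y$, from left to
right, into \emph{final seeds} of measure $\delta$. These are not copied. The
sets $C_a$ are the removed copies and the final seeds.

We claim that there are at most $H_{k'}$ seeds, and that each is a union of at
most $H_{k'}$ intervals. After step $j$, every atom $I\subseteq E$ of level $j$
has $|Y\cap I|<2\delta$. Moreover, $Y\cap I$ is a union of at most
\begin{equation}\label{count:eq}
(h+k'-j+1)\,|Y\cap I|/\delta
\end{equation}
intervals. Indeed, the ratio of the number of intervals to $|Y\cap I|/\delta$
is at most $h$ before step $k'$. A bound for this ratio passes from the atoms
of one level to their unions. Keeping only the longest intervals does not
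increase the ratio. The one split interval adds at most $1$ to it, since the
reserved set has measure at least $\delta$. This proves \eqref{count:eq}.

It follows that just before any step, $Y\cap I$ has measure at most
$4h^2\delta$ and consists of at most $H_{k'}$ intervals. This proves the claim
for the seeds that are not final. The interval $E$ is a union of at most
$4h^2(k'+1)$ atoms of levels in $[k,k']$ and at most two parts of atoms of
level $k'$. So the last remainder also has measure at most $H_{k'}\delta$ and
consists of at most $H_{k'}$ intervals. The claim follows.

For a seed, take $w_a$ from Lemma~\ref{equi:lemma}. For one of its copies,
compose this map with the copying arrow. This gives (1). An atom of level $k'$
meets at most one copy of each seed, which gives (2). For (3), a copy made at a
step $j'\ge j$ either misses the domain of $y$, or is carried by $y$ to a copy
of the same seed. In the latter case $yw_a=w_b$. Each of the other seeds has at
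most one copy meeting the domain of $y$.
\end{proof}

Let $0=k_0<k_1<\cdots$ be a sequence of integers, to be chosen later, and put
$E_i=[0,2^{-k_i})$. Apply Lemma~\ref{step:lemma} to each pair $(k_i,k_{i+1})$,
obtaining maps $w^{(i)}_a$. For $\ba=(a_0,\dots,a_{i-1})$ put
\[
V_\ba=w^{(0)}_{a_0}\cdots w^{(i-1)}_{a_{i-1}}:E_i\to\Tb .
\]
The ranges of these maps partition $\Tb$ into $2^{k_i}$ \emph{cells} of stage
$i$. Call the maps $V_\ba V_\bb^{-1}$ the \emph{dyadic arrows} of level $k_i$.
They form a system of matrix units in $M_\theta$, and
$V_\ba V_\bb^{-1}=\sum_aV_{\ba a}V_{\bb a}^{-1}$. By
Lemma~\ref{step:lemma}(1), and since $i\le k_i$,
\begin{equation}\label{V:eq}
d_j(V_\ba)\le H_j2^{-j}\qquad(j\ge k_i).
\end{equation}

Call a cell of stage $i$ \emph{bad} for $x$ if, on this cell, $x$ is neither
undefined nor a dyadic arrow of level $k_i$. Let $\nu_i(x)$ be one plus the
number of cells of stage $i$ that are bad for $x$, plus the number that are bad
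for $x^{-1}$.

\begin{lemma}\label{bad:lemma}
If $x$ satisfies \eqref{defect:eq}, then
$\nu_{i+1}(x)\le H_{k_{i+1}}\nu_i(x)$.
\end{lemma}

\begin{proof}
Every bad cell of stage $i+1$ lies in a bad cell of stage $i$. Also, $x$ maps
the cells that are bad for $x$ into the union of the cells that are bad for
$x^{-1}$. Consider pairs $(\bb,I)$, where $\bb$ labels a cell of stage $i$ that
is bad for $x$, and $I$ is an atom of level $j\in[k_i,k_{i+1}]$ meeting $E_i$.
Call the pair \emph{resolved} if $I\subseteq E_i$ and, on $I$, the map $xV_\bb$
is either undefined or equal to some $V_\ba y$. Here $y$ is an arrow of level
$j$ with range in $E_i$.

If $(\bb,I)$ is not resolved, then one of the following holds:
\begin{itemize}
\item $I$ is defective for $V_\bb$;
\item $V_\bb I$ is an atom which is defective for $x$;
\item $xV_\bb I$ is an atom which is defective for $V_\ba^{-1}$, where $\ba$
labels a cell that is bad for $x^{-1}$.
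\end{itemize}
The maps $V_\bb$ have disjoint ranges and $x$ is injective. So
\eqref{defect:eq}, \eqref{V:eq} and (T2) show that at most $H_j\nu_i(x)$ pairs
of level $j$ are unresolved.

Start with the pairs of level $k_i$, and subdivide the unresolved ones
repeatedly, stopping at level $k_{i+1}$. We end with at most
$H_{k_{i+1}}\nu_i(x)$ pairs. Each of them is resolved or has level $k_{i+1}$,
and together they cover the bad cells of stage $i$. A pair of level $k_{i+1}$
meets at most $H_{k_{i+1}}$ cells of stage $i+1$, by Lemma~\ref{step:lemma}(2).
A resolved pair meets at most $H_{k_{i+1}}$ bad cells of stage $i+1$, by
Lemma~\ref{step:lemma}(3). Indeed, $yw^{(i)}_a=w^{(i)}_b$ implies
$xV_{\bb a}=V_{\ba b}$. In the undefined case, take for $y$ the identity of
$I$. The same count applies to $x^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{flex:thm}}\label{flex:sec}

Choose one sequence $h_l$ for which (T2) holds for both $\theta$ and $\theta'$.
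Let $H_l$ be the quantity in Lemma~\ref{bad:lemma}, and put
$\eps_l=\sup_{j\ge l}j^{-1}\log_2H_j$. Then $\eps_l\to0$. Set $k_1=1$ and
\[
k_{i+1}=k_i+\lceil k_i\sqrt{\eps_{k_i}}\,\rceil .
\]
Then $k_{i+1}/k_i\to1$ and $\log H_{k_{i+1}}=o(k_{i+1}-k_i)$. By
Lemma~\ref{bad:lemma},
\begin{equation}\label{nu:eq}
\nu_i(x)\le2^{o(k_i)},
\end{equation}
uniformly for $x$ equal to $T$ or to an arrow.

Call a series $\sum_yc_yy$, taken over the arrows or over the dyadic arrows,
\emph{thin} if the sum of $|c_y|$ over the terms of level $l$ is at most
$2^{o(l)}$. A thin series converges absolutely in $L^1(M_\theta)$.

\begin{lemma}\label{thin:lemma}
An element of $L^1(M_\theta)$ is the sum of a thin series of arrows if and only
if it is the sum of a thin series of dyadic arrows. The generators $u$ and $v$
have this property.
\end{lemma}

\begin{proof}
Let $x$ be an arrow of level $l$, and let $i$ be minimal with $k_i\ge l$. At
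most $h_l2^{k_i-l}$ dyadic arrows of level $k_i$ are contained in $x$. For each
$j\ge i$, at most $\nu_j(x)2^{k_{j+1}-k_j}$ new ones appear at level $k_{j+1}$.
These exhaust $x$, because $\nu_j(x)2^{-k_j}\to0$. By \eqref{nu:eq}, $x$ is
thus a sum of dyadic arrows of levels $k\ge l$, with at most $2^{o(k)}$ terms
of level $k$. This bound is uniform in $x$. The same argument applies to $v$,
with $l=0$.

Conversely, by \eqref{V:eq} and (T2), a dyadic arrow of level $k$ is a sum of
arrows of levels $j\ge k$, with at most $2^{o(j)}$ terms of level $j$. This
bound is again uniform. Substituting these expansions into a thin series
yields a thin series, which proves the first assertion.

Finally, let $u_l$ be the step function that agrees with $u$ at the midpoint of
each atom of level $l$. Then $\|u_l-u_{l-1}\|\le Ch_l2^{-l}$, and there are at
most $h_l2^l$ atoms of level $l$. So $u=u_0+\sum_{l\ge1}(u_l-u_{l-1})$ is a
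thin series.
\end{proof}

\begin{lemma}\label{order:lemma}
The sum of a thin series of arrows has order $s$ for every $s<1$.
\end{lemma}

\begin{proof}
An arrow of level $l$ has the form $y=v^k1_I$, where $|k|\le2^l$ and
$|I|\le h_l2^{-l}$. One circle in $\Tb^2$ translates $I$, and the other
multiplies $y$ by a phase $e(kt)$. Hence
\[
\|\alpha_t(y)-y\|_1\le Ch_l\min(2^{-l},|t|)\le Ch_l2^{-(1-s)l}|t|^s .
\]
Now sum over the series.
\end{proof}

We can now finish the proof. By Lemma~\ref{thin:lemma}, the dyadic arrows
generate $M_\theta$. The same holds for $\theta'$, with the same sequence
$(k_i)$. Matching the two nested systems of matrix units therefore defines a
trace-preserving isomorphism $\varphi:M_\theta\to M_{\theta'}$. Both $\varphi$
and $\varphi^{-1}$ preserve thin series of dyadic arrows. By
Lemmas~\ref{thin:lemma} and \ref{order:lemma}, $\varphi(u)$ and $\varphi(v)$
have order $s$ for every $s<1$. The Leibniz inequality then gives
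\[
\|\alpha'_t(\varphi(u^m))-\varphi(u^m)\|_1\le C_s|m|\,|t|^s\qquad(m\in\Zb^2).
\]
Smooth elements have rapidly decreasing Fourier coefficients, so $\varphi$
carries them to elements of order $s$. The same argument applies to
$\varphi^{-1}$. This proves Theorem~\ref{flex:thm}.

\end{document}
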